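\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title[Covers of the integers and unit fractions]
{A short proof of Sun's theorem on covers of the integers and unit fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the residue classes $a_s+n_s\Z$ $(1\le s\le k)$ cover every
integer at least $m$ times, that this fails without the last class, and that
the number of classes containing $x$ depends only on $x$ modulo $n_k$.
Z.~W.~Sun proved that each of $0,1/n_k,\ldots,(n_k-1)/n_k$ is then the
fractional part of at least $m$ distinct numbers $\sum_{s\in I}1/n_s$ with
$I\subseteq\{1,\ldots,k-1\}$. We give a short self-contained proof, which
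amounts to finding the multiplicity of $1$ as a zero of a polynomial in one
variable.
\end{abstract}

\maketitle

\section{Introduction}

Write $a(n)$ for the residue class $a+n\Z$, where $a\in\Z$ and $n$ is a
positive integer, and write $[a,b]$ for the set of integers from $a$ to $b$.
The \emph{covering function} of a system
\begin{equation}\label{A}
A=\{a_s(n_s)\}_{s=1}^k
\end{equation}
is $w_A(x)=|\{s\in[1,k]:\,x\in a_s(n_s)\}|$. Given a positive integer $m$,
the system is an \emph{$m$-cover} if $w_A\ge m$ throughout $\Z$, and an
\emph{exact $m$-cover} if $w_A=m$ throughout $\Z$. A class in an $m$-cover is
\emph{irredundant} if the other classes do not form an $m$-cover. For instance,
\[
B=\{0(3),\ 1(3),\ 2(3),\ 1(2),\ 1(4),\ 3(4),\ 0(2)\}
\]
covers the even integers twice and the odd integers three times. It is thus a
$2$-cover in which $0(2)$ is irredundant, and $w_B$ has period $2$ although
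the least common multiple of the moduli is $12$.

The study of covers goes back to P.~Erd\H os \cite{E}. M.~Z.~Zhang \cite{Z}
found that for any $1$-cover \eqref{A} some sum $\sum_{s\in I}1/n_s$ is a
positive integer, and Z.~W.~Sun \cite{S95,S97,S99} developed the theory of
these sums for $m$-covers. Our subject is the main result of \cite{S07}. In
its statement, $\lfloor\alpha\rfloor$ and $\{\alpha\}$ are the integral and
fractional parts of $\alpha$.

\begin{theorem}[Sun \cite{S07}]\label{main}
Suppose that \eqref{A} is an $m$-cover, that $a_k(n_k)$ is irredundant, and
that $n_k$ is a period of $w_A$. Then every $r\in[0,n_k-1]$ satisfies
\begin{equation}\label{goal}
\bigg|\bigg\{\bigg\lfloor\sum_{s\in I}\frac1{n_s}\bigg\rfloor:\
I\subseteq[1,k-1],\ \bigg\{\sum_{s\in I}\frac1{n_s}\bigg\}=\frac r{n_k}
\bigg\}\bigg|\ge m.
\end{equation}
\end{theorem}

The proof in \cite{S07} combines an identity for polynomials in several
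variables, the evaluation of a product by a limit, an expansion in binomial
coefficients, and two theorems on exponential sums taken from
\cite{S95,S99}. The proof given here needs none of these, and we know of no
other proof of the full statement. H.~Pan and Sun \cite{PS} used
Theorem~\ref{main} to show that at least $2^{m-1}$ subsets $I$ give each
fractional part $r/n_k$. Without the periodicity assumption, Sun
\cite[Remark 2.1]{S20} obtained \eqref{goal} with $(\alpha+r)/n_k$ in place of
$r/n_k$ for some unspecified $\alpha\in[0,1)$; for $\alpha=0$ in the periodic
case he refers back to \cite{S07}.

The earlier arguments closest to ours are also due to Sun. He reads the sums
$\sum_{s\in I}1/n_s$ off the exponents of a product of binomials in
\cite[Theorem 1.3]{S04}, for exact $1$-covers, and in
\cite[Theorem 1.1 and Corollary 1.1]{S10}, for $m$-covers with
$\sum_{s<k}1/n_s<m$. In both cases the product has such small degree that its
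coefficients can be compared directly. No such degree bound is available in
Theorem~\ref{main}. Our contribution is to replace the comparison of
coefficients by a count of terms. We keep the terms whose exponents lie in one
residue class, observe that their sum vanishes at $1$ to order exactly $m-1$,
and apply a lemma of G.~Haj\'os \cite{H}. The device of isolating one dominant
summand at a root of unity is familiar from the
Davenport--Mirsky--Newman--Rado theorem on disjoint covers (see
\cite[Theorem 1.1]{S04}).

The theorem has the following consequence, a form of
\cite[Corollary 1]{S07}.

\begin{corollary}
Let $n$ be a positive period of the covering function of \eqref{A}, and suppose
that $w_A$ takes its least value $\mu$ on only one residue class modulo $n$.
Then each $r/n$ with $r\in[0,n-1]$ is the fractional part of at least $\mu+1$
distinct numbers $\sum_{s\in I}1/n_s$ with $I\subseteq[1,k]$.
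\end{corollary}

\begin{proof}
Append that class to $A$ and use Theorem~\ref{main} with $m=\mu+1$.
\end{proof}

Section 2 contains two known elementary lemmas, with their proofs, and
Section 3 contains the proof of Theorem~\ref{main}.

\section{Two Lemmas}

By the \emph{order} of a nonzero polynomial we mean the multiplicity of $1$ as
a zero of it; the order is $0$ if the polynomial does not vanish at $1$.

\begin{lemma}[Haj\'os \cite{H}]\label{terms}
A nonzero polynomial $h\in\C[u]$ of order $d$ has at least $d+1$ nonzero
coefficients.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Let $d>0$. Division by a
power of $u$ changes neither the order nor the number of nonzero coefficients,
so we may assume that $h(0)\ne0$. Then the derivative $h'$ has order $d-1$ and
exactly one nonzero coefficient fewer than $h$. Apply the induction hypothesis
to $h'$.
\end{proof}

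The next identity comes from \cite[Lemma 2.1]{S03}, and is also used in
\cite{S07}.

\begin{lemma}\label{product}
Let $n$ be a positive period of the covering function $w$ of
$\{a_s(n_s)\}_{s=1}^l$, where $l\ge0$, and let $N$ be a positive common
multiple of $n,n_1,\ldots,n_l$. Then
\[
\prod_{s=1}^l\big(y^{N/n_s}-e^{2\pi ia_s/n_s}\big)
=\prod_{t=0}^{n-1}\big(y^{N/n}-e^{2\pi it/n}\big)^{w(t)}.
\]
\end{lemma}

\begin{proof}
For $a\in\Z$ and a positive divisor $q$ of $N$, the $N/q$ zeros of
$y^{N/q}-e^{2\pi ia/q}$ are the numbers $e^{2\pi ix/N}$ with
$x\in a(q)\cap[0,N-1]$. So each side equals
$\prod_{x=0}^{N-1}(y-e^{2\pi ix/N})^{w(x)}$: the left by the definition of
$w$, and the right by its periodicity.
\end{proof}

\section{Proof of Theorem 1}

Put $n=n_k$ and $\omega=e^{2\pi i/n}$, and let $w$ be the covering function of
$\{a_s(n_s)\}_{s=1}^{k-1}$. It equals $w_A-1$ on $a_k(n)$ and $w_A$ elsewhere,
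so it has period $n$. Since $A$ is an $m$-cover with $a_k(n)$ irredundant,
\begin{equation}\label{w}
w(t)=m-1\ \text{ for }t\in a_k(n),\qquad
w(t)\ge m\ \text{ for }t\notin a_k(n).
\end{equation}
Define
\[
g(u)=\prod_{t=0}^{n-1}(u-\omega^t)^{w(t)}=\sum_{j\ge0}c_ju^j,
\]
fix $r\in[0,n-1]$, and consider
\[
h(u)=\sum_{j\equiv r\ (\mathrm{mod}\ n)}c_ju^j
=\frac1n\sum_{t=0}^{n-1}\omega^{-rt}g(\omega^tu).
\]
The polynomial $g(\omega^tu)$ has order $w(t)$. By \eqref{w}, one summand on
the right has order $m-1$ and all the others have larger order. Hence $h$ is
nonzero and has order $m-1$. By Lemma~\ref{terms}, there are at least $m$
indices $j\equiv r\pmod n$ with $c_j\ne0$.

Let $N$ be the least common multiple of $n_1,\ldots,n_k$.
Lemma~\ref{product} gives
\[
\sum_{j\ge0}c_jy^{Nj/n}
=\prod_{s=1}^{k-1}\big(y^{N/n_s}-e^{2\pi ia_s/n_s}\big).
\]
Expanding the product, we see that if $c_j\ne0$ then
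$j/n=\sum_{s\in I}1/n_s$ for some $I\subseteq[1,k-1]$. We thus have $m$
distinct sums of this form with fractional part $r/n$. Their integral parts
are distinct, which proves \eqref{goal}. \qed

\begin{remark}
For the system $B$ of Section 1 we have $m=n=2$ and
\[
g(u)=(u-1)(u+1)^3=(u^4-1)+(2u^3-2u).
\]
The even part and the odd part each have order $1$. They yield the sums $0$
and $2$ for $r=0$, and the sums $1/2$ and $3/2$ for $r=1$.
\end{remark}

\end{document}
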